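\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{
Nearly Deterministic Linear Optics Relays For Qudit-Based
Measurement-Device-Independent Quantum Key Distribution
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Qudit-based measurement-device-independent (MDI) quantum key distribution
 (QKD) needs a relay that swaps $N$-dimensional entanglement.
 The linear optics relay of Chau \emph{et al.} succeeds with probability
 $1/N^2$, later analyzers reach $2/N^2$, and the known routes to success
 probability $1-\epsilon$ take of order $N^2/\epsilon$ ancillary photons or
 more.
 Here we report two exact analyzers that succeed with probability
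 $1-\epsilon$.
 One is static and uses $O(N\log N/\epsilon)$ entangled ancillary photons.
 The other uses feed-forward and $O(N/\epsilon^2)$ photons, which is optimal
 in $N$.
 We also prove that no static relay with $T\ge N$ photons in total succeeds
 with probability above $1-(N-1)/T$.
 For qubits, this shows that Grice's analyzer is optimal among all fixed
 interferometers.
 A second bound shows that our static analyzer is optimal up to a constant
 factor among those that do not mix time bins.
 Lastly, using one beam splitter, we raise the success probability of the
 $N$-photon MDI round-robin differential-phase-shift scheme from $1/N^2$ to
 $1/N$, which meets the first bound.
\end{abstract}

\maketitle

 In measurement-device-independent (MDI) quantum key distribution (QKD), Alice
 and Bob own no detectors.
 They send their signals to an untrusted relay, Charlie, who swaps
 entanglement and announces the result, so detector side channels are of no
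 use to the eavesdropper Eve~\cite{LCQ12,BP12}.
 Chau \emph{et al.}~\cite{CWWH16} gave a ``mother-of-all'' scheme of this kind
 for $N$-dimensional qudits.
 From it they derived MDI versions of the round-robin differential-phase-shift
 (RRDPS) scheme~\cite{SYK14} and the Chau15 scheme~\cite{Chau15}.
 The bottleneck is Charlie's measurement.
 In their linear optics implementation, which is based on
 Ref.~\cite{Goyal14}, Alice sends one photon, Bob sends $N-1$ photons and
 Charlie succeeds with probability $1/N^2$.
 They left open the problem of doing better.

 One line of work keeps the photon number at its minimum.
 Calsamiglia showed that projecting two single-photon qudits onto a maximally
 entangled state takes at least $N-2$ ancillary photons, even with
 feed-forward~\cite{Cal02}.
 After the proposals in Refs.~\cite{Luo19,Zhang19}, Bharos \emph{et al.}
 reached success probability $2/N^2$ with this number for even
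 $N$~\cite{Bharos25}, and \"Ust\"un \emph{et al.} adapted the method to odd
 $N$~\cite{Ustun25}.
 Very recently, \"Ust\"un and Gullans proved that a fixed interferometer with
 exactly $N-2$ ancillary photons cannot exceed $1/N$~\cite{UG26}.
 Their bound does not cover larger ancillas.
 Even for qubits, the optimality of Grice's ancilla-assisted
 analyzer~\cite{Grice11} has, to our knowledge, been proved only among
 polarization-preserving interferometers~\cite{OG18}.

 Another line of work spends many photons to reach success probability
 $1-\epsilon$.
 Du\v{s}ek~\cite{Dusek01} built a qudit Bell analyzer from the gates of Knill,
 Laflamme and Milburn (KLM)~\cite{KLM01}; his gate count gives
 $O(N^4/\epsilon)$ photons.
 Teleporting each of the $N$ modes with its own $K$-photon KLM state works
 with probability $[K/(K+1)]^N$~\cite{GK13}, so this route still takes of
 order $N^2/\epsilon$ photons.
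 Other efficient passive schemes solve different problems.
 They keep only two-dimensional entanglement~\cite{DSB18,YA25}, or they need
 the two input photons to be entangled beforehand in another degree of
 freedom~\cite{LvL26}, which is not the case in MDI-QKD.

 Here we first construct a static analyzer with $O(N\log N/\epsilon)$
 ancillary photons and an adaptive one with $O(N/\epsilon^2)$.
 Together with Calsamiglia's bound, the latter shows that $\Theta(N)$ photons
 are necessary and sufficient for any fixed success probability strictly
 between $0$ and $1$.
 Then we prove limits on static relays with any number of photons.
 Finally, we apply the results to the RRDPS and Chau15 schemes.

 Let $N=2^n$.
 A qudit is one photon in $N$ modes, which we call time bins and label by the
 finite field $GF(N)$.
 For $a\in GF(N)$ and $g\colon GF(N)\to GF(2)$, define the maximally entangled
 state
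\begin{equation}
 |\Psi_{a,g}\rangle = \frac{1}{\sqrt N}\sum_{i\in GF(N)} (-1)^{g(i)}
 |i,i+a\rangle .
\end{equation}
 The choices $g(i)=\Tr(bi)$, with $\Tr$ the absolute trace, give the Bell
 basis ${\mathcal B}=\{|\Phi_{ab}\rangle\}$ of Ref.~\cite{CWWH16}.
 A device \emph{measures along ${\mathcal B}$ with efficiency $P$} if its
 positive operator-valued measure (POVM) consists of the operators
 $P|\Phi_{ab}\rangle\langle\Phi_{ab}|$ and one failure element.
 As in the works above, optical elements are passive and ideal, detectors
 resolve photon number, and the ancilla is prepared offline.

 Our building block hides a signal photon among ancillary photons.
 It is the measured half of the KLM teleporter~\cite{KLM01}, with the Fourier
 transform replaced by a Hadamard transform so that all phases are signs.

\head{The eraser.}
\begin{enumerate}
 \item Fix a set $I$ of time bins and an integer $K\ge 1$.
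  Let $2^q$ be the least power of two above $K$, and take $2^q$ paths labeled
  by $GF(2)^q$.
  Put $A_0=\emptyset$.
  For $r=1,\dots,K$, choose $\tau_r\notin A_{r-1}\cup\{0\}$ and put
  \begin{equation}
   A_r=(A_{r-1}\cup\{0\})+\tau_r . \label{E:A}
  \end{equation}
  By induction, $|A_r|=r$ and $0\notin A_r$.
 \item Let $a^\dag_{i,p}$ create a photon in bin $i$ and path $p$, and let
  $|\Omega\rangle$ be the vacuum.
  The signal enters along path $0$.
  The ancilla is a superposition of the orthonormal states
  \begin{equation}
   |A_c\rangle=\prod_{i\in I}\prod_{p\in A_{c_i}} a^\dag_{i,p}|\Omega\rangle,
   \quad c\in\{0,\dots,K\}^I .
  \end{equation}
 \item Apply the interferometer
  $H\colon a^\dag_{i,p}\mapsto 2^{-q/2}\sum_x(-1)^{p\cdot x}a^\dag_{i,x}$ and
  record the photon counts $\mu=(\mu_{i,x})$.
  We call the vector $m$ with $m_i=\sum_x\mu_{i,x}$ the \emph{totals} of
  $\mu$.
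\end{enumerate}

 Suppose that all $m_i\le K$.
 Put $f(\mu)=\langle\mu|H|A_m\rangle$ and
 $\theta_i(\mu)=\sum_x\mu_{i,x}\,\tau_{m_i}\cdot x \bmod 2$, with
 $\theta_i=0$ if $m_i=0$.
 Let $e_i$ be the $i$th unit vector.
 We claim that
\begin{gather}
 \langle\mu|H a^\dag_{i,0}|A_c\rangle
 =\delta_{c+e_i,m}\,(-1)^{\theta_i(\mu)}f(\mu), \label{E:eraser}\\
 \sum_{\mu\text{ with totals }m}|f(\mu)|^2=1 . \label{E:norm}
\end{gather}
 Indeed, $H$ conserves the photon number in each bin, which gives the
 Kronecker delta and Eq.~\eqref{E:norm}.
 If $c+e_i=m$, then by Eq.~\eqref{E:A} the state $a^\dag_{i,0}|A_c\rangle$ is
 $|A_m\rangle$ with the paths of bin $i$ translated by $\tau_{m_i}$.
 This translation multiplies each output operator $a^\dag_{i,x}$ by
 $(-1)^{\tau_{m_i}\cdot x}$, which gives the sign.

 Hence the counts do not reveal $i$ provided that the ancilla contains all the
 vectors $m-e_i$ with equal weight.
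 We compare two hidden qudits through the checksum
\begin{equation}
 S(c)=\sum_{i\in I}c_i\,i ,
\end{equation}
 where $I$ is from now on a vector space over $GF(2)$.
 It obeys $S(m-e_i)=S(m)+i$.
 So a constraint on the checksums of the ancilla turns into a constraint on
 the signals, in the spirit of gate teleportation~\cite{GC99,KLM01}.

\head{The static analyzer.}
\begin{enumerate}
 \item Take $I=GF(N)$.
  For $N\le\nu\le KN$, let
  \begin{align*}
   F_\nu&=\Big\{m\in\{1,\dots,K\}^I\colon \sum_i m_i=\nu\Big\},\\
   Y_\nu&=\{m-e_i\colon m\in F_\nu,\ i\in I\}.
  \end{align*}
  Fix a $\nu$ that maximizes $|F_\nu|/|Y_\nu|$ and drop the subscripts.
  For $\sigma\in GF(N)$, let $Z_\sigma$ be the set of $(c,c')\in Y\times Y$
  with $S(c)+S(c')=\sigma$.
 \item Charlie draws $\sigma$ with probability $|Z_\sigma|/|Y|^2$ and prepares
  the ancilla
  \begin{equation}
   |Z_\sigma|^{-1/2}\sum_{(c,c')\in Z_\sigma}|A_c\rangle|A_{c'}\rangle .
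   \label{E:ancilla}
  \end{equation}
 \item He feeds Alice's qudit and the first half of the ancilla to one eraser,
  and Bob's qudit and the second half to another.
  He obtains counts $\mu,\mu'$ with totals $m,m'$.
 \item If $m,m'\in F$, he announces $a=\sigma+S(m)+S(m')$ and the function
  $g(i)=\theta_i(\mu)+\theta_{i+a}(\mu')$.
  Otherwise he announces failure.
\end{enumerate}

 The function $g$ need not be linear.
 This does no harm to entanglement swapping or, as we shall see, to the RRDPS
 and Chau15 schemes.
 If the basis ${\mathcal B}$ itself is wanted, one extra photon and one
 feed-forward step are enough.

\head{The Bell basis version of the analyzer.}
\begin{enumerate}
 \item[2'] Each term of Eq.~\eqref{E:ancilla} carries an extra qudit in the
  state $|S(c)\rangle$, which bypasses the erasers.
 \item[4'] If $m,m'\in F$, Charlie applies
  $|S(m)+i\rangle\mapsto(-1)^{g(i)}|i\rangle$ to the extra qudit.
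  He measures it along
  $\{\sum_i(-1)^{\Tr(bi)}|i\rangle/\sqrt N\colon b\in GF(N)\}$ and announces
  $a$ and $b$.
\end{enumerate}

\head{Theorem 1.}
 \emph{Both versions use fewer than $2KN$ ancillary photons and succeed on
 every input with probability
\begin{equation}
 P=\frac{|F|^2}{|Y|^2}\ge\frac{1}{[2(N+1)^{1/K}-1]^2}
 \ge 1-\frac{4\ln(N+1)}{K}. \label{E:P}
\end{equation}
 The static analyzer projects the input onto $|\Psi_{a,g}\rangle$ whenever it
 announces $(a,g)$.
 The Bell basis version measures along ${\mathcal B}$ with efficiency $P$.}

\pf
 The two ancillas have $2\nu-2$ and $2\nu-1$ photons.
 Let $m,m'\in F$.
 Then $m-e_i$ and $m'-e_j$ lie in $Y$ for all $i,j$, and this pair lies in
 $Z_\sigma$ if and only if $j=i+a$.
 We absorb the square root of the probability of $\sigma$ into the amplitude.
 By Eq.~\eqref{E:eraser}, the record $(\sigma,\mu,\mu')$ then has amplitude
\begin{equation}
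 \frac{f(\mu)f(\mu')}{|Y|}\,(-1)^{g(i)}\,\delta_{j,i+a} \label{E:amp}
\end{equation}
 on the input $|i,j\rangle$.
 This is proportional to $\langle\Psi_{a,g}|i,j\rangle$, as claimed.

 The projector onto the event $m,m'\in F$ commutes with both interferometers
 and is diagonal in the Fock basis.
 So the POVM element for success is diagonal in the basis $\{|i,j\rangle\}$.
 For given $i,j,m,m'$, exactly one $\sigma$ makes Eq.~\eqref{E:amp} survive.
 By Eq.~\eqref{E:norm}, every diagonal entry is therefore $|F|^2/|Y|^2$.

 In the Bell basis version, Eq.~\eqref{E:amp} is multiplied by the state
 $|S(m)+i\rangle$ of the extra qudit.
 After step~4', the record $(\sigma,\mu,\mu',b)$ acts on the input as
 $f(\mu)f(\mu')\langle\Phi_{ab}|/|Y|$.
 Summing over the records with given $a$ and $b$ yields the POVM element
 $P|\Phi_{ab}\rangle\langle\Phi_{ab}|$.

 It remains to bound $|F|/|Y|$.
 Put $w=(N+1)^{1/K}$ and $G=w+w^2+\dots+w^K=wN/(w-1)$.
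 Then $\sum_\nu w^\nu|F_\nu|=G^N$.
 A vector in $Y_\nu$ has entries in $\{0,\dots,K\}$ that sum to $\nu-1$, and
 at most one of them is zero.
 Hence
\begin{equation}
 \sum_\nu w^\nu|Y_\nu|\le w\,(G^N+NG^{N-1})=(2w-1)\,G^N .
\end{equation}
 So $|Y_\nu|\le(2w-1)|F_\nu|$ for some $\nu$, which is the first inequality
 in Eq.~\eqref{E:P}.
 The second follows from $2w-1\le w^2$ and $w^{-4}\ge 1-4\ln w$.
\eop

 The choice $K=\lceil 4\ln(N+1)/\epsilon\rceil$ gives $P\ge1-\epsilon$ with
 $O(N\log N/\epsilon)$ photons.
 Already $K=2$ gives $P>1/(4N)$ with fewer than $4N$ photons.
 As a check, $N=2$ and $\nu=K+1$ give the familiar KLM value $[K/(K+1)]^2$.

 Note where the saving comes from.
 In mode-by-mode teleportation, each of the $N$ bins fails with probability
 $1/(K+1)$ whether or not it holds the signal.
 Here a full bin ($c_i=K$) does harm only if the signal is in it.
 We can therefore favor nearly full bins, and this makes empty ones rare.

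 The factor $\log N$ is the price of keeping all $N$ bins occupied at once.
 To remove it, we spread the qudit over many more bins so that empty ones can
 be tolerated.
 We repair the resulting distortion with a filter, as is done for nonmaximally
 entangled resources and projections in Refs.~\cite{GM08,Ustun25}.

 Let $n>1$ and let $L$ be the power of two with $n\le L<2n$.
 Split the $n$ bits of $i\in GF(N)$ as $i=(\beta,l)$, where $l$ takes $L$
 values and the \emph{block label} $\beta$ takes $N/L$ values.
 Let $I$ be the space of pairs $\kappa=(\beta,z)$ with $z\in GF(2)^L$.
 It has $D=2^LN/L\le N^3$ elements.
 For any positive integer $\nu$, let $p_\nu(m)=\nu!/(D^\nu\prod_\kappa
 m_\kappa!)$ be the distribution of the occupation numbers of $\nu$
 independent uniform draws from $I$.

\head{The block teleporter.}
\begin{enumerate}
 \item Apply to the signal the isometry
  \begin{equation}
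   V|\beta,l\rangle=2^{-L/2}\sum_z(-1)^{z_l}|\beta,z\rangle .
  \end{equation}
 \item Run the eraser with $K=\nu$ and the $\nu$-photon ancilla
  $\sum_c\sqrt{p_{\nu-1}(c)}\,|A_c\rangle|S(c)\rangle$.
  The photon in the state $|S(c)\rangle$ bypasses the eraser and serves as the
  output.
 \item Apply $|S(m)+\kappa\rangle\mapsto(-1)^{\theta_\kappa(\mu)}
  |\kappa\rangle$ to the output.
 \item Let $J=\sum_\kappa\sqrt{Dm_\kappa/\nu}\,|\kappa\rangle\langle\kappa|V$
  and let $\lambda(m)$ be the least eigenvalue of $J^\dag J$.
  If $\lambda(m)=0$, declare failure.
  Otherwise apply the filter $W=\sqrt{\lambda(m)}\,(J^\dag J)^{-1}J^\dag$ to
  the output.
\end{enumerate}

 Since $WW^\dag=\lambda(m)(J^\dag J)^{-1}$ has norm one, $W$ is a submatrix
 of a unitary matrix.
 It is thus realized by an interferometer~\cite{Reck94} with detectors on the
 unused outputs, and it succeeds when none of them clicks.
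 We have $p_{\nu-1}(m-e_\kappa)=p_\nu(m)Dm_\kappa/\nu$.
 So by Eq.~\eqref{E:eraser}, steps~1--3 act on the signal as
 $f(\mu)\sqrt{p_\nu(m)}\,J$.
 After step~4 this becomes $f(\mu)\sqrt{p_\nu(m)\lambda(m)}$ times the
 identity.
 The qudit is therefore teleported without error with probability
 $\eta=\sum_m p_\nu(m)\lambda(m)$.

 We claim that there is an absolute constant $C$ such that
\begin{equation}
 \eta\ge 1-C\sqrt{N/\nu}. \label{E:eta}
\end{equation}
 We use the following case of Theorem~5.39 in Ref.~\cite{Vershynin12}.
 There are absolute constants $C_1>0$ and $0<C_2\le1/2$ such that, for every
 $y\ge0$, an $r\times L$ matrix of independent uniform signs has least
 singular value at least $\sqrt r-C_1\sqrt L-y$ except with probability at
 most $2e^{-C_2y^2}$.

 Put $\rho=\nu L/N$.
 The matrix $J^\dag J$ is block diagonal, and its block $\beta$ is
 $M_\beta^{\mathsf T}M_\beta/\rho$.
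 Here $M_\beta$ has one row $((-1)^{z_l})_l$ for each draw $(\beta,z)$ in that
 block.
 The number of rows is binomial with mean $\rho$, and given this number the
 entries are independent uniform signs.
 Let $u\ge\max(C_1,C_2^{-1/2})$ and $\delta=u\sqrt{N/\nu}$, so that
 $\delta\sqrt\rho=u\sqrt L$.
 Suppose that $\delta<1/3$.
 By the Chernoff bound, $M_\beta$ has at least $(1-\delta)\rho$ rows except
 with probability at most $e^{-u^2L/2}$.
 If it does, we take $y=u\sqrt L$ and find that its least singular value is at
 least $(1-3\delta)\sqrt\rho$ except with probability at most
 $2e^{-C_2u^2L}$.
 Now $(1-3\delta)^2\ge1-6\delta$, and there are at most $N\le e^L$ blocks.
 Hence
\begin{equation}
 \Pr\big[1-\lambda>6u\sqrt{N/\nu}\,\big]\le 3e^{L(1-C_2u^2)}
 \le 3e^{1-C_2u^2}.
\end{equation}
 This also holds for $\delta\ge1/3$ because $\lambda\ge0$.
 Integrating over $u$ proves Eq.~\eqref{E:eta}.

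 The point of this teleporter is that it can measure $\beta$ without
 destroying the photon.
 Let the block label of $S(c)$ be measured on the ancilla in advance, with
 result $\sigma$.
 That is, Charlie draws $\sigma$ with the appropriate probability and prepares
 the conditional state.
 Since $S(c)=S(m)+\kappa$ and $V$ preserves $\beta$, the only change in the
 above calculation is that the signal is first projected onto the block
 $\beta=\sigma+[\text{block label of }S(m)]$.
 For each $\mu$, this is a bijection between $\sigma$ and $\beta$.
 So we get an ideal projective measurement of $\beta$ that works with
 probability $\eta$.
 In the same way, fixing the block label of $S(c)+S(c')$ for two teleporters
 gives an ideal projective measurement of $\beta+\beta'$ that works with
 probability $\eta^2$.

\head{The adaptive analyzer.}
\begin{enumerate}
 \item Charlie uses two block teleporters to measure the sum
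  $\alpha=\beta+\beta'$ of the block labels of the two qudits.
 \item He applies $|\beta,l\rangle\mapsto\sqrt{L/N}\sum_\gamma
  (-1)^{\beta\cdot\gamma}|\gamma,l\rangle$ to each qudit.
  With two more block teleporters he measures the block labels $\gamma$ and
  $\gamma'$.
 \item Each photon now lies in $L$ known modes.
  He switches these into the $L$-dimensional Bell basis analyzer of
  Theorem~1.
\end{enumerate}

\head{Theorem 2.}
 \emph{For $0<\epsilon<1$, the adaptive analyzer can measure along
 ${\mathcal B}$ with efficiency at least $1-\epsilon$ using
 $O(N/\epsilon^2)$ ancillary photons and a constant number of feed-forward
 rounds.}

\pf
 The maps $i\mapsto\Tr(bi)$ are exactly the $GF(2)$-linear functionals on
 $GF(N)$.
 So, up to relabeling, ${\mathcal B}$ is the product of the Bell bases for
 $(\beta,\beta')$ and for $(l,l')$.
 When they succeed, steps~1 and~2 leave $(l,l')$ untouched and apply
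\begin{equation}
 \frac LN\sum_\beta(-1)^{\beta\cdot\gamma+(\beta+\alpha)\cdot\gamma'}
 \langle\beta,\beta+\alpha|
\end{equation}
 to the block labels.
 This is $\pm\sqrt{L/N}$ times the Bell state with labels
 $(\alpha,\gamma+\gamma')$, and $N/L$ pairs $(\gamma,\gamma')$ share each sum.
 These two steps thus measure the first Bell basis with efficiency $\eta^4$.
 By Eq.~\eqref{E:eta}, $\eta^4\ge1-\epsilon/2$ for
 $\nu=\lceil64C^2N/\epsilon^2\rceil$, at a cost of $4\nu$ photons.
 Step~3 measures the second Bell basis with efficiency at least
 $1-\epsilon/2$ using $O(L\log L/\epsilon)=O(N/\epsilon)$ photons.
\eop

 We now turn to limits.
 Call a relay \emph{single-pass} if Alice's photon and $T-1$ other photons go
 through one fixed interferometer, all of whose outputs are counted.
 The other photons enter through modes orthogonal to Alice's, in any state
 independent of hers.
 They may be entangled with a further system, on which any operation may be
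 performed before success is declared.
 Call the relay \emph{faithful} if, for each count pattern $\mu$, the
 probability $q_\mu$ of obtaining $\mu$ and succeeding does not depend on
 Alice's state.
 Its success probability is $P=\sum_\mu q_\mu$.

 Exact teleportation is faithful.
 So is any analyzer that projects onto maximally entangled states when Bob's
 qudit is half of $|\Phi_{00}\rangle$, because such states have maximally
 mixed marginals.
 In that case $P$ is the usual success probability averaged over
 ${\mathcal B}$.

 We say that a relay \emph{preserves time bins} if every mode carries one of
 $N$ labels, Alice's state $|i\rangle$ has label $i$, and the interferometer
 mixes only modes with the same label.
 Our static analyzer and the one in Ref.~\cite{Bharos25} are of this type.

\head{Theorem 3.}
 \emph{Let $T\ge N\ge2$ be any integers.
 Every faithful single-pass relay obeys
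\begin{equation}
 P\le 1-\frac{N-1}{T}. \label{E:bound1}
\end{equation}
 If it preserves time bins, it also obeys
\begin{equation}
 P\le (N/2)^{-N/(2T)}. \label{E:bound2}
\end{equation}}

\pf
 Let $a^\dag(\psi)$ create Alice's photon in the state $|\psi\rangle$, and let
 $|\chi\rangle$ be a purification of everything else.
 Thus $a(\psi)|\chi\rangle=0$.
 Let $d_k$ be the annihilation operator of output mode $k$.
 By linearity, $[d_k,a^\dag(\psi)]=\langle u_k|\psi\rangle$ for some
 $u_k\in{\mathbb C}^N$.

 For an ordered tuple ${\bf k}=(k_1,\dots,k_{N-1})$, with repetitions allowed,
 put $d_{\bf k}=d_{k_1}\cdots d_{k_{N-1}}$.
 Choose a unit vector $\psi_{\bf k}$ orthogonal to
 $u_{k_1},\dots,u_{k_{N-1}}$.
 Then $d_{\bf k}$ commutes with both $a^\dag(\psi_{\bf k})$ and
 $a(\psi_{\bf k})$, so
\begin{equation}
 \|d_{\bf k}\,a^\dag(\psi_{\bf k})|\chi\rangle\|^2
 =\|d_{\bf k}|\chi\rangle\|^2 . \label{E:moment}
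\end{equation}
 The operator $d_{\bf k}^\dag d_{\bf k}$ is diagonal in the count basis, with
 eigenvalues $w_{\bf k}(\mu)\ge0$.
 The left side of Eq.~\eqref{E:moment} is therefore
 $\sum_\mu w_{\bf k}(\mu)\Pr(\mu|\psi_{\bf k})$.
 Faithfulness gives $\Pr(\mu|\psi_{\bf k})\ge q_\mu$, whence
\begin{equation}
 \sum_\mu w_{\bf k}(\mu)\,q_\mu\le\|d_{\bf k}|\chi\rangle\|^2 .
 \label{E:each}
\end{equation}
 If $\hat n$ is the total photon number in the interferometer, then
 $\sum_{\bf k}d_{\bf k}^\dag d_{\bf k}=\hat n(\hat n-1)\cdots(\hat n-N+2)$.
 Each $\mu$ has $T$ photons, while $|\chi\rangle$ has $T-1$.
 Summing Eq.~\eqref{E:each} over ${\bf k}$ gives
\begin{equation}
 \frac{T!}{(T-N+1)!}\,P\le\frac{(T-1)!}{(T-N)!},
\end{equation}
 which is Eq.~\eqref{E:bound1}.

 For the second bound we use Pl\"unnecke's
 inequality~\cite{Plunnecke70,Petridis12}.
 It states that if $U$ and $E$ are finite nonempty subsets of an abelian group
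 with $|U+E|\le R|U|$, then for every integer $h\ge1$ there is a nonempty
 $X\subseteq U$ with $|X+hE|\le R^h|X|$.
 Here $hE$ is the $h$-fold sumset of $E$.

 Assume that $P>0$.
 Let $p(c)$ be the probability that the other photons have totals
 $c\in{\mathbb Z}^N$ over the $N$ labels.
 Let $q(m)$ be the sum of $q_\mu$ over the patterns with totals $m$.
 The input $|i\rangle$ yields totals $m$ with probability $p(m-e_i)$, so
 $q(m)\le p(m-e_i)$ for every $i$.
 Let $E$ be the set of the $N$ vectors $-e_i$, and for $y>0$ let
 $U_y=\{m\colon q(m)>y\}$.
 Then $p>y$ on $U_y+E$, and therefore
\begin{equation}
 \int_0^\infty|U_y|\,dy=P,\qquad\int_0^\infty|U_y+E|\,dy\le1 .
\end{equation}
 So some nonempty $U_y$ has $|U_y+E|\le|U_y|/P$.
 With $h=\lfloor2T/N\rfloor$, we obtain a nonempty $X\subseteq U_y$ such that
 $|X+hE|\le P^{-h}|X|$.

 Every $m\in X$ has positive entries because $p(m-e_i)>0$ for all $i$.
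 These entries sum to $T$, so at least $N/2$ indices $i$ have $m_i\le h$.
 For such an $i$, the only nonpositive entry of $m-he_i\in X+hE$ is the $i$th.
 This vector thus determines both $i$ and $m$, and so $|X+hE|\ge N|X|/2$.
 We conclude that $N/2\le P^{-h}\le P^{-2T/N}$.
\eop

 For $T=N$, Eq.~\eqref{E:bound1} reduces to the bound of \"Ust\"un and
 Gullans, whose proof also uses a vector orthogonal to $N-1$ output
 modes~\cite{UG26}.
 Applying such vectors to factorial moments is what lets us treat every $T$.
 For $N=2$, Eq.~\eqref{E:bound1} says that a static Bell analyzer with $k$
 ancillary photons fails with probability at least $1/(k+2)$.
 Grice's analyzer attains this value whenever $k+2$ is a power of
 two~\cite{Grice11}, so it is optimal among all fixed interferometers.

 For $P\ge1-\epsilon$, Eq.~\eqref{E:bound1} requires $T\ge(N-1)/\epsilon$.
 Our static analyzer is within a factor $O(\log N)$ of this.
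 For $\epsilon\le1/2$, Eq.~\eqref{E:bound2} requires
 $T\ge N\ln(N/2)/(4\epsilon)$.
 Hence the least photon number of a static analyzer that preserves time bins
 is $\Theta(N\log N/\epsilon)$, with constants independent of $N$ and
 $\epsilon$.

 We now return to QKD.
 The Bell basis version and the adaptive analyzer both perform the ideal
 measurement of the mother-of-all scheme, apart from an input-independent loss
 of at most $\epsilon$.
 Since Charlie is untrusted, his choice of device does not enter any security
 proof.
 So every scheme derived from the mother-of-all scheme can be run with linear
 optics, with one photon from each of Alice and Bob, at $1-\epsilon$ times its
 ideal raw key rate or better.
 For the RRDPS scheme the static analyzer is enough.

\head{The MDI-RRDPS scheme with the static analyzer.}
\begin{enumerate}
 \item Alice picks random bits $s_i$ and sends Charlie the qudit
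  $\sum_i(-1)^{s_i}|i\rangle/\sqrt N$.
 \item Bob picks a random pair $j\ne k$ and a random bit $t$, and sends
  Charlie the qudit $[|j\rangle+(-1)^t|k\rangle]/\sqrt2$.
 \item Charlie runs the static analyzer and announces either $(a,g)$ or
  failure.
 \item On success, Bob reveals $\{j,k\}$.
  His raw bit is $t+g(j+a)+g(k+a)$ and Alice's is $s_{j+a}+s_{k+a}$, both
  modulo $2$.
 \item After many rounds, they process the raw bits as in the original RRDPS
  scheme.
\end{enumerate}

 Note that the overlap of the two signals with $|\Psi_{a,g}\rangle$ vanishes
 unless the raw bits agree.
 Security follows from the usual reduction~\cite{LCQ12,BP12,CWWH16}, once we
 check that it tolerates an arbitrary $g$.
 Bob's preparation is equivalent to sending half of $|\Phi_{00}\rangle$ and
 measuring the other half, after Charlie's announcement, with the POVM
\begin{equation}
 \Pi_{\{j,k\},t}=\frac{[|j\rangle+(-1)^t|k\rangle]
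 [\langle j|+(-1)^t\langle k|]}{2(N-1)} .
\end{equation}
 This is the ideal RRDPS measurement on a single photon.
 The unitary map $|i+a\rangle\mapsto(-1)^{g(i)}|i\rangle$ takes
 $\Pi_{\{j,k\},t}$ to $\Pi_{\{j+a,k+a\},\,t+g(j+a)+g(k+a)}$.
 So step~4 is equivalent to applying this map before the measurement.
 Now let Eve prepare $|\Phi_{00}\rangle$ and apply the map herself.
 Every attack on the MDI scheme then becomes an attack on the original scheme
 with an ideal receiver, with the same raw keys and the same information for
 Eve.

 The case $K=1$ of the eraser is a single balanced beam splitter.
 It gives a scheme with no entangled ancilla and with the same photon numbers
 as in Ref.~\cite{CWWH16}.
 As in Refs.~\cite{CWWH16,Bharos25}, a multi-photon state is labeled by what
 is missing from it.

\head{The $N$-photon MDI-RRDPS scheme with one beam splitter.}
\begin{enumerate}
 \item[2'] Bob encodes $|j\rangle$ as $|A_{{\bf 1}-e_j}\rangle$, where
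  ${\bf 1}=(1,\dots,1)$.
  That is, he sends the $N-1$ photons
  \begin{equation}
   \frac{a^\dag_{k,1}+(-1)^ta^\dag_{j,1}}{\sqrt2}
   \prod_{i\ne j,k}a^\dag_{i,1}|\Omega\rangle ,
  \end{equation}
  each of which can be prepared separately.
 \item[3'] Charlie mixes the two pulse trains on the beam splitter.
  He succeeds if there is a click in every time bin.
  He then announces $a=0$ and the label $g(i)\in GF(2)$ of the detector that
  clicked in bin $i$.
\end{enumerate}

 There are only $N$ photons, so success means $m={\bf 1}$ and threshold
 detectors suffice.
 By Eq.~\eqref{E:eraser}, the encoded input $|i,j\rangle$ has amplitude
 $\delta_{ij}(-1)^{g(i)}f(\mu)$, so Charlie projects it onto
 $|\Psi_{0,g}\rangle$.
 He succeeds exactly when Alice's photon fills Bob's empty bin, which happens
 with probability $1/N$.
 This is $N$ times the value in Ref.~\cite{CWWH16}.
 By Eq.~\eqref{E:bound1}, no faithful single-pass relay with $N$ photons does
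 better, whatever encoding Bob uses.
 The encoding is an isometry, so the security reduction is unchanged.

 Both relays also serve the Chau15 scheme, whose conclusive outcomes are
 described by the same POVM up to a common factor.
 There Alice sends $[|j'\rangle+(-1)^s|k'\rangle]/\sqrt2$ and takes $s$ as her
 raw bit, and the round yields a raw bit if $\{j',k'\}=\{j+a,k+a\}$.

 Finally, we state what is not achieved here.
 Our photon counts exclude the cost of preparing the ancillas.
 They also assume no loss.
 In the static analyzer a lost photon lowers the totals and is rejected, but a
 transmission $\xi$ per photon multiplies $P$ by $\xi^{2\nu}$.
 The nearly deterministic regime thus demands very low loss at the relay.
 Three questions remain open: whether a static analyzer that mixes time bins
 can avoid the factor $\log N$, how the cost depends on $\epsilon$ when
 arbitrary feed-forward is allowed, and where the optimum lies between $2/N^2$
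 and $1/N$ for two single-photon qudits with exactly $N-2$ ancillary photons.

\begin{thebibliography}{99}
\bibitem{LCQ12} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. {\bf 108},
 130503 (2012).
\bibitem{BP12} S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. {\bf 108},
 130502 (2012).
\bibitem{CWWH16} H. F. Chau, C. Wong, Q. Wang, and T. Huang,
 arXiv:1608.08329.
\bibitem{SYK14} T. Sasaki, Y. Yamamoto, and M. Koashi, Nature {\bf 509}, 475
 (2014).
\bibitem{Chau15} H. F. Chau, Phys. Rev. A {\bf 92}, 062324 (2015).
\bibitem{Goyal14} S. K. Goyal, P. E. Boukama-Dzoussi, S. Ghosh, F. S. Roux,
 and T. Konrad, Sci. Rep. {\bf 4}, 4543 (2014).
\bibitem{Cal02} J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301(R) (2002).
\bibitem{Luo19} Y.-H. Luo \emph{et al.}, Phys. Rev. Lett. {\bf 123}, 070505
 (2019).
\bibitem{Zhang19} C. Zhang \emph{et al.}, Phys. Rev. A {\bf 100}, 032330
 (2019).
\bibitem{Bharos25} N. Bharos, L. Markovich, and J. Borregaard, Quantum
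 {\bf 9}, 1711 (2025).
\bibitem{Ustun25} G. \"Ust\"un, E. G. Rieffel, S. J. Devitt, and J. Saied,
 Phys. Rev. Applied {\bf 24}, 044024 (2025).
\bibitem{UG26} G. \"Ust\"un and M. J. Gullans, arXiv:2612.43102.
\bibitem{Grice11} W. P. Grice, Phys. Rev. A {\bf 84}, 042331 (2011).
\bibitem{OG18} A. Olivo and F. Grosshans, Phys. Rev. A {\bf 98}, 042323
 (2018).
\bibitem{Dusek01} M. Du\v{s}ek, Opt. Commun. {\bf 199}, 161 (2001),
 arXiv:quant-ph/0107119.
\bibitem{KLM01} E. Knill, R. Laflamme, and G. J. Milburn, Nature {\bf 409}, 46
 (2001).
\bibitem{GK13} S. K. Goyal and T. Konrad, Sci. Rep. {\bf 3}, 3548 (2013).
\bibitem{DSB18} L. Dellantonio, A. S. S{\o}rensen, and D. Bacco, Phys. Rev. A
 {\bf 98}, 062301 (2018).
\bibitem{YA25} T. Yamazaki and K. Azuma, Phys. Rev. Lett. {\bf 134}, 200801
 (2025).
\bibitem{LvL26} P. Laha and P. van Loock, arXiv:2606.24591.
\bibitem{GC99} D. Gottesman and I. L. Chuang, Nature {\bf 402}, 390 (1999).
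\bibitem{GM08} A. Grudka and J. Mod{\l}awska, arXiv:0707.0759.
\bibitem{Reck94} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys.
 Rev. Lett. {\bf 73}, 58 (1994).
\bibitem{Vershynin12} R. Vershynin, in \emph{Compressed Sensing: Theory and
 Applications}, edited by Y. C. Eldar and G. Kutyniok (Cambridge University
 Press, 2012), Chap.~5, arXiv:1011.3027.
\bibitem{Plunnecke70} H. Pl\"unnecke, J. Reine Angew. Math. {\bf 243}, 171
 (1970).
\bibitem{Petridis12} G. Petridis, Combinatorica {\bf 32}, 721 (2012).
\end{thebibliography}

\end{document}
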